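\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}

\title{A new class of degenerate dispersion laws in the theory of weak turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A three-wave collision kernel is degenerate when it has an invariant besides momentum and energy, and therefore equilibria which are not of Rayleigh--Jeans type. In dimension two, the classical examples have infinitely many invariants, like the Kadomtsev--Petviashvili law, or five, like the law of Rossby waves. We construct a third class, with exactly four invariants. It depends on four essential parameters and is given by abelian integrals on cyclic triple covers of plane quartics. We characterize the class by a symplectic condition, and we prove the equality case of the H-theorem and a coercivity estimate for a polynomial member. In geometric terms, we obtain skew $3$-webs of curves in space of rank exactly four.
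\end{abstract}

\noindent{\bf Key words:} weak turbulence, H-theorem, degenerate dispersion laws, webs, Prym varieties

\section{Introduction}

Consider planar waves with dispersion law $\omega$ which interact through decays $v\to v'+v''$. In the theory of weak turbulence, their spectrum $f$ obeys a kinetic equation in which the entropy $\int\ln f\,dv$ is produced at the rate
\[
\int W\,f(v)f(v')f(v'')\Big(\frac1{f(v)}-\frac1{f(v')}-\frac1{f(v'')}\Big)^2
\delta_{\{v=v'+v''\}}\,\delta_{\{\omega(v)=\omega(v')+\omega(v'')\}}\,dv\,dv'dv''.
\]
The positive equilibria are thus the functions $f=1/g$ for which $g$ is additive in every collision. Breden and Desvillettes \cite{BD} gave conditions on $\omega$ under which all such $g$ of class $\mathcal C^1$ are of the form $b\cdot v+c\,\omega(v)$. Some conditions are needed, because there are \emph{degenerate} laws with further invariants. The search for these laws goes back to Zakharov and Schulman \cite{ZS}.

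\medskip

The question is local near a resonant triad, and we write it in the symmetric form obtained by changing the signs of the decaying wave. A \emph{system} consists of three smooth branches $\omega_j:O_j\to\R$, with $O_j\subset\R^2$ open and $j\in\Z/3\Z$. Its resonant set is
\[
M=\Big\{(v_1,v_2,v_3)\in O_1\times O_2\times O_3:\ \sum v_j=0,\ \sum\omega_j(v_j)=0\Big\}.
\]
Suppose that $M$ is a three-dimensional manifold on which each $v_j$ is a submersion. An \emph{invariant} is a triple $g_j\in L^1_{loc}(O_j)$ such that $\sum g_j(v_j)=0$ a.e.\ on $M$. The \emph{rank} is the dimension of the space of invariants modulo constants. Momentum and energy give three invariants, and degeneracy means that the rank is at least four.

The fibres of the $v_j$ form a $3$-web of curves on $M$, tangent to vector fields $X_1,X_2,X_3$. The invariants depend only on this web, a point of view developed by Balk and Ferapontov \cite{BF}. Two systems are \emph{equivalent} if their webs have diffeomorphic open pieces. A web is \emph{skew} if the $X_j$ are independent and $[X_j,X_k]\notin\operatorname{span}(X_j,X_k)$ for $j\ne k$, at every point. This is a condition of general position.

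\medskip

Two kinds of degenerate systems appear in the literature. The first has infinite rank; its main example is the Kadomtsev--Petviashvili law, which was generalized in \cite{ZS}. The second has rank five. Blaschke and Walberer \cite{BW} proved in 1934 that a skew web has rank at most five, and that the webs of rank five come from triangles of lines on cubic hypersurfaces of $\PP^4$ (see \cite{Ag,Pi} for modern accounts). Rossby waves \cite{Ba91,BNZ} also have five invariants, listed in \cite[(IV.33)]{BHW}. One of them is even in $v$, and is therefore not usually counted as a conserved quantity. Balk \cite{Ba26} recently noted that these two wave systems are the only planar ones with an extra invariant that he knows.

We know of no earlier skew example of rank four. Our purpose is to show that such systems exist, and form a family with four moduli. Their invariants will be exactly the triples
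\begin{equation}\label{form}
g_j(v)=a_j+b\cdot v+c\,\omega_j(v)+c'\chi_j(v),\qquad a_1+a_2+a_3=0,
\end{equation}
for one additional triple $(\chi_j)$.

\medskip

We begin with an elementary example. Put $\rho=e^{2\pi\ii/3}$, identify $\R^2$ with $\C$, and let $e_j$ be the unit vector $\rho^j$. We take three branches of Zakharov--Kuznetsov type with directions at $120^\circ$, and set
\begin{equation}\label{zk}
\omega_j(v)=(e_j\cdot v)(|v|^2-1),\qquad \chi_j(v)=(e_j\times v)(|v|^2-1).
\end{equation}
The solutions of $\sum v_j=0$ are $v_j=\rho^{-j}p+\rho^jq$, with $p,q\in\C$. For these,
\begin{equation}\label{identity}
\sum_j(\omega_j+\ii\chi_j)(v_j)=\sum_j(q+\rho^jp)\big(|q+\rho^jp|^2-1\big)=3q\,\big(2|p|^2+|q|^2-1\big).
\end{equation}
The resonant set is the union of the hyperplane $\{\operatorname{Re}q=0\}$ and the ellipsoid $\cE=\{2|p|^2+|q|^2=1\}$, and $(\chi_j)$ is conserved on $\cE$. For the coefficient $W=|\sum e_j\cdot v_j|=3|\operatorname{Re}q|$, the collision measure is a multiple of $d\nu=\delta(2|p|^2+|q|^2-1)\,dp\,dq$. Under $\nu$, each $v_j$ is uniformly distributed in the disc $O=\{|v|^2<3/2\}$.

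\begin{theorem}\label{th:zk}
Let $\omega_j,\chi_j$ be given by \eqref{zk}, and let $\cI$ be the space of triples \eqref{form}.
\begin{enumerate}
\item[(i)] Near every point of a dense open subset of $\cE$, the web is skew and has rank four.
\item[(ii)] A triple $g\in L^1(O)^3$ satisfies $\sum g_j(v_j)=0$ $\nu$-a.e.\ if and only if $g\in\cI$.
\item[(iii)] There is $\lambda_0>0$ such that, for all $g\in L^2(O)^3$,
\[
\int_{\cE}\Big|\sum g_j(v_j)\Big|^2d\nu\ \ge\ \lambda_0\operatorname{dist}_{L^2}(g,\cI)^2 .
\]
\end{enumerate}
\end{theorem}

We now describe the general construction. A \emph{datum} consists of
\begin{itemize}
\item a smooth real plane quartic $C$,
\item a real line $\gamma$ meeting $C$ in four distinct real points,
\item a connected unramified cyclic triple cover $D\to C$, defined over $\R$ together with a generator $\tau$ of its deck group.
\end{itemize}
Such covers exist for every $C$ with real points. They correspond to the nonzero conjugation-invariant classes in $H^1(C(\C),\Z/3\Z)$, and the invariant subspace has dimension three. Since conjugation commutes with $\tau$, all points of $D$ above a real point of $C$ are real. The data form a finite covering of an open set of pairs $(C,\gamma)$, so that ``almost every datum'' makes sense.

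The curve $D$ has genus seven. Its real holomorphic differentials satisfying $\phi+\tau^*\phi+(\tau^2)^*\phi=0$ form a space of dimension four, with basis $\phi_1,\dots,\phi_4$. Choose points $p_1,\dots,p_4$ of $D$ above the four points of $C\cap\gamma$, and consider the divisors
\begin{equation}\label{Ej}
E_j=\tau^jp_1+\tau^jp_2+\tau^jp_3+\tau^{-j}p_4 .
\end{equation}
For a line $\ell$ near $\gamma$, let $E_j(\ell)$ be the lift of $C\cap\ell$ which is near $E_j$. The branches are defined parametrically by
\begin{equation}\label{param}
\big(v,\ \omega_j(v),\ \chi_j(v)\big)=\int_{E_j}^{E_j(\ell)}(\phi_1,\phi_2,\phi_3,\phi_4),
\end{equation}
where the right side is the sum of the integrals along four short arcs. Our main result is the following.

\begin{theorem}\label{th:main}
For almost every datum, the points $p_1,\dots,p_4$ can be chosen and numbered so that the following holds for a generic basis $(\phi_1,\dots,\phi_4)$. Formula \eqref{param} defines real analytic functions $\omega_j,\chi_j$ near $0\in\R^2$. There are nonempty connected open sets $O_j$, arbitrarily close to $0$, on which the system $(\omega_j)$ is skew and has rank exactly four. Its invariants in $L^1_{loc}$ are the triples \eqref{form}.

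These systems include four-parameter families in which almost every member is equivalent to at most countably many others.
\end{theorem}

\begin{remark}
The branches can be assembled into one positive dispersion law. Take independent vectors $k_1,k_2\in\R^2$ and sets $O_j$ close enough to $0$. Put $\omega(k_j+v)=1+\omega_j(v)$ for $v\in O_j$, $j=1,2$, and $\omega(k_1+k_2-v)=2-\omega_3(v)$ for $v\in O_3$. The decays inside the union of these three sets are the points of $M$. When $W>0$, the collision invariants are therefore spanned by momentum, energy, two locally constant (Manley--Rowe) functions, and exactly one more function.
\end{remark}

The two constructions have a common structure. Let $V=V_+\oplus V_-$ be a sum of two complex planes with area forms $\eta_+,\eta_-$. An \emph{equianharmonic triple} is a connected complex threefold $M$ with holomorphic maps $x_j:M\to V$ of rank two and constant sum, such that their fibres form a skew web, no nonzero linear form is constant on all three images, and
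\begin{equation}\label{equi}
\rho^{-j}x_j^*\eta_+=\rho^{j}x_j^*\eta_-\ne0\quad\text{at every point.}
\end{equation}
For instance, let $x_j=(v,\omega_j,\chi_j)$, $\eta_+=\ii\,dv\wedge d(\omega-\ii\chi)$ and $\eta_-=\overline{\eta_+}$. Then \eqref{equi} says that locally
\[
\omega_j=e_j\cdot\nabla F_j,\qquad \chi_j=e_j\times\nabla F_j,\qquad \Delta F_j\ne0 .
\]
The example \eqref{zk} is the case $F_j=\frac14(|v|^2-1)^2$. We classify equianharmonic triples near their generic points by means of the smooth irreducible eight-dimensional variety
\[
\cX=\Big\{(h,n,r)\in(\C^*)^3\times(\C^*)^3\times\C^3:\ h_1n_1+h_2n_2+h_3n_3=0\Big\}.
\]

\begin{theorem}\label{th:class}
On a dense open subset of $M$, an equianharmonic triple has differential invariants $(h,n,r)\in\cX$, defined up to the sign of $(h,n)$. Their value at a point determines the germ of the triple up to reparametrization, translations and $SL(V_+)\times SL(V_-)$. Every point of $\cX$ occurs, and the rank is four outside a proper algebraic subset of $\cX$. The complex triples \eqref{param} account for a subset of $\cX$ with nonempty interior.
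\end{theorem}

The eight parameters are the four moduli, the point of $M$, and a scale.

\begin{remark}
We do not prove that every skew system of rank four is equianharmonic, nor do we identify a physical medium with these branches. The choice of $W$ matters in Theorem~\ref{th:zk}, since $(\chi_j)$ is not conserved on the resonant hyperplane.
\end{remark}

The extra invariant in Theorem~\ref{th:main} comes from a dimension count. The norm of a differential on $D$ is a plane cubic, which gives a map $\PP^6\to\PP^9$. Triangles have codimension three among cubics. A three-parameter family of canonical divisors of $D$ therefore splits into three lifts of line sections, and Abel's theorem gives four conservation laws along this family.

Surfaces of lifted canonical divisors were used by Schoen \cite{Sc88} for the Hodge conjecture; for double covers see \cite{Be}. Condition \eqref{equi} was suggested by the Lagrangian surfaces of \cite{Sc07,CMR}. The bound five in Lemma~\ref{lem:lin} is that of \cite{BW}, and Step~2 of Proposition~\ref{prop:exist} is related to the rank bound for Legendrian webs in \cite{Wa}.

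\medskip

Section~\ref{sec2} contains a test which excludes a fifth invariant, and the proof of Theorem~\ref{th:zk}. Theorems~\ref{th:main} and~\ref{th:class} are proved in Sections~\ref{sec3} and~\ref{sec4}.

\section{Proof of Theorem \ref{th:zk}}\label{sec2}

From now on $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. Consider a skew web, real or holomorphic, with tangent frame $(X_i)$ and dual coframe $(\theta_i)$. We call the frame \emph{normalized} if the forms $\theta_j\wedge\theta_k$ are closed. Normalized frames exist locally. Indeed, area forms on the three spaces of leaves pull back to closed forms $f_i\,\theta_j\wedge\theta_k$, and we replace $\theta_i$ by $\sqrt{f_1f_2f_3}\,\theta_i/f_i$. In the real case we first change a sign if necessary.

The fields of a normalized frame, and hence their brackets, preserve $\theta_1\wedge\theta_2\wedge\theta_3$. The first fact makes the matrix of structure functions symmetric, and the second makes its rows divergence free. Thus
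\begin{equation}\label{bracket}
[X_j,X_k]=-h_iX_i+s_kX_j+s_jX_k,\qquad X_ih_i=X_js_k+X_ks_j,
\end{equation}
where $h_i\ne0$ by skewness. We introduce the one-form
\[
\sigma=\sum_i\frac{X_ih_i}{h_i}\,\theta_i .
\]

\begin{lemma}\label{lem:lin}
On a connected open set, the distributional solutions of $X_jG_j=0$, $\sum G_j=0$ are smooth. Modulo constants, they form a space of dimension at most five. If the dimension is five, then $d\sigma=0$.
\end{lemma}

\begin{proof}
Put $u_i=X_iG_j=-X_iG_k$ and $w_i=X_iu_i$. Applying \eqref{bracket} to the $G$'s gives
\begin{equation}\label{du}
X_iu_j=s_iu_j+h_ku_k,\qquad X_iu_k=-s_iu_k-h_ju_j .
\end{equation}
Next we apply $[X_i,X_j]$ to $u_k$ and to $u_i$, and $[X_k,X_i]$ to $u_i$. We obtain
\begin{align}
&\textstyle\sum_i\big(h_iw_i+(X_ih_i)u_i\big)=0,\label{rel}\\
&X_jw_i=-2s_jw_i+(s_is_j+s_kh_k-X_is_j)u_i+2h_jh_ku_j+(2s_ih_k-X_ih_k)u_k,\label{dw}\\
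&X_kw_i=2s_kw_i+(\text{a linear combination of }u_1,u_2,u_3).\label{dw2}
\end{align}
Since \eqref{rel} expresses $w_i$ through $w_j,w_k$ and the $u$'s, the derivative $X_iw_i$ is determined too. So all first derivatives of $(u_1,u_2,u_3,w_1,w_2)$ are linear functions of this vector, with smooth coefficients. The vector is therefore smooth and is determined by its value at one point. This proves the first two assertions.

Given five independent solutions, regard the $u_i,w_i$ as vectors with five components. The determinant $\Delta_k=\det(u_1,u_2,u_3,w_i,w_j)$ vanishes nowhere. By \eqref{rel}, the quotient $\Delta=\Delta_k/h_k$ does not depend on $k$. In $X_k\Delta_k$, the diagonal terms $\pm s_k$ and $\pm2s_k$ cancel, and \eqref{rel} leaves
\[
X_k\Delta_k=-\frac{X_kh_k}{h_k}\,\Delta_k.
\]
Hence $X_k(h_k^2\Delta)=0$ for each $k$, that is, $\sigma=-d\Delta/(2\Delta)$.
\end{proof}

\noindent\textit{Proof of Theorem \ref{th:zk}.}
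(i) In the variable $\psi=(\sqrt2\,p,q)$, the ellipsoid is the unit sphere of $\C^2$, and $\nu$ is a multiple of its standard volume. The kernel of the linear form $v_j$ is spanned by $\zeta_j=(\sqrt2,-\rho^j)/\sqrt3$. Let $\Sigma$ be the vector of Pauli matrices. Write the orthogonal projections onto $\C\psi$ and $\C\zeta_j$ as $\frac12(1+N\cdot\Sigma)$ and $\frac12(1+N_j\cdot\Sigma)$, with unit vectors $N,N_j\in\R^3$. Then
\[
N_j\cdot N_k=2|\langle\zeta_j,\zeta_k\rangle|^2-1=-\tfrac13,
\]
so $N_1,N_2,N_3$ are independent.

The linear field $Y_j=\frac\ii2(1+N_j\cdot\Sigma)\psi$ preserves $v_j$ and $\nu$. Since $(N\cdot\Sigma)\psi=\psi$, its components in the frame $\frac\ii2\Sigma\psi$ are $N_j+N$. Up to fixed signs, $[Y_j,Y_k]$ has components $N_j\times N_k$, and $Y_jN=N_j\times N$. Therefore $\nu(Y_1,Y_2,Y_3)$ is a constant multiple of
\[
\delta=\det(N_1+N,N_2+N,N_3+N),
\]
and $\nu(Y_j,Y_k,[Y_j,Y_k])$ is a fixed multiple of
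\[
\det(N_j+N,N_k+N,N_j\times N_k)=\tfrac43H_i,\qquad H_i=\tfrac23+N\cdot(N_j+N_k).
\]
The web is skew where $\delta H_1H_2H_3\ne0$. There the frame $X_i=|\delta|^{-1/2}Y_i$ is normalized, and $h_i/H_i$ is independent of $i$. If $(\vartheta_i)$ is dual to $(Y_i)$, it follows that $\sigma$ differs by a closed form from $\sum(Y_iH_i/H_i)\vartheta_i$. As we approach a point where $H_1=0$ and $\delta H_2H_3\neq0$, we get
\begin{equation}\label{pole}
H_1^2\,d\sigma(Y_1,Y_2)\longrightarrow(Y_1H_1)(Y_2H_1).
\end{equation}

The plane $H_1=0$ lies at distance $1/\sqrt3$ from the origin, so it cuts $\{|N|=1\}$ in a circle. The functions $\delta,H_2,H_3,Y_1H_1,Y_2H_1$ are affine in $N$. Their gradients are nonzero multiples of
\[
N_1+N_2+N_3,\quad N_3+N_1,\quad N_1+N_2,\quad (N_2+N_3)\times N_1,\quad N_2\times N_3 .
\]
None of these is parallel to $N_2+N_3$, so each function has at most two zeros on the circle. By \eqref{pole} and analyticity, $d\sigma\ne0$ on a dense open set. Lemma~\ref{lem:lin} bounds the rank by four, and \eqref{identity} shows that it equals four.

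\smallskip
(ii) Decompose $L^2(\nu)$ into the spaces $\mathcal H_{a,b}$ of harmonic polynomials of bidegree $(a,b)$ in $(\psi,\bar\psi)$. The projections extend to $L^1(\nu)$ and commute with the unitary flows of the $Y_j$. Each component of $(g_j\circ v_j)_j$ is thus a polynomial invariant. By (i), it agrees with an element of $\cI$ on an open set, hence on all of $\cE$. The components with $a+b>3$ must then vanish, and $g\in\cI$. The converse is \eqref{identity}.

\smallskip
(iii) The map $g\mapsto\sum g_j\circ v_j$ is block diagonal for the same decomposition, and its kernel is $\cI$. The group $SU(2)$ acts irreducibly on $\mathcal H_{a,b}$, and the kernel of $Y_j$ in this space is spanned by one unit weight vector $Z_j$. The number $|\langle Z_j,Z_k\rangle|$ is the modulus of a matrix coefficient, in a weight basis, of a fixed element of $SU(2)$ which is neither diagonal nor antidiagonal. Such coefficients are $O((a+b+1)^{-1/4})$, uniformly in the weights \cite{HS}. Hence the Gram matrix of $Z_1,Z_2,Z_3$ is at least $\frac12\mathrm{Id}$ for all but finitely many $(a,b)$. On the remaining finite-dimensional space, the map is bounded below on the orthogonal complement of its kernel. \hfill$\qed$

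\section{Proof of the main result}\label{sec3}

We work over $\C$ until the end of the proof. Linear forms on the plane are identified with holomorphic differentials on $C$, and with their pullbacks to $D$. Let $A$ and $B$ be the eigenspaces of $\tau^*$ on $H^0(D,K_D)$ for $\rho$ and $\rho^{-1}$. They are the two-dimensional spaces $H^0(C,K_C\otimes\epsilon^{\pm1})$, where $\epsilon$ is a line bundle of order three. Put $V_+=A^*$ and $V_-=B^*$, and choose generators $\eta_+$ of $\bigwedge^2A$ and $\eta_-$ of $\bigwedge^2B$.

The quotient of the Jacobian of $D$ by the image of the Jacobian of $C$ is an abelian fourfold $P=V/\Lambda$, on which $\tau$ acts with eigenvalues $\rho,\rho,\rho^{-1},\rho^{-1}$. Such fourfolds are said to be of Weil type. Their polarized deformations with this action form a four-dimensional family, whose members have Picard number one outside a countable union of proper analytic subsets \cite[\S\S5--6]{vG}. The following lemma is standard; compare \cite{Sc88}.

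\begin{lemma}\label{lem:generic}
For almost every datum, the pencils $A$ and $B$ have no base point, the period map from quartics to the Weil family is a submersion at $C$, and $P$ is simple.
\end{lemma}

\begin{proof}
By Riemann--Roch, a base point gives $\epsilon=\mathcal O(p-q)$ with $p\ne q$. Then $C$ has a map of degree three to $\PP^1$, totally ramified at two points. Such curves depend on at most $8-3=5$ parameters, while quartics have six moduli.

The codifferential of the period map is the multiplication $A\otimes B\to H^0(C,K_C^2)$. Suppose that $\alpha_1\beta_1+\alpha_2\beta_2=0$, where $\alpha_1,\alpha_2$ is a basis of $A$ without common zero. Then $\beta_1/\alpha_2$ is holomorphic on $D$, hence constant, hence zero. So the multiplication is injective and the period map is a submersion. Finally, Picard number one implies simplicity.
\end{proof}

We assume these three properties from now on. Let $\gamma$ be a line transverse to $C$, and let $E=p_1+\dots+p_4$ be one of the $81$ lifts of $C\cap\gamma$. For $\ell$ near $\gamma$, define $x_E(\ell)=\int_E^{E(\ell)}\in V$.

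\begin{lemma}\label{lem:lag}
\begin{enumerate}
\item[(a)] We have $x_E^*\eta_+=\kappa(E)\,x_E^*\eta_-$ for a constant $\kappa(E)\ne0$, which is multiplied by $\rho$ when one point $p_a$ is replaced by $\tau p_a$.
\item[(b)] For $\gamma$ outside a curve in the dual plane, $x_E^*\eta_+\ne0$ at $\gamma$ for all lifts $E$. In particular, the $x_E$ are immersions there.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) On the sum of the four cotangent lines at the $p_a$, consider the nondegenerate symmetric form
\[
\langle\phi,\phi'\rangle=\sum_a\operatorname{Res}_{p_a}\frac{\phi\phi'}{\gamma}.
\]
Evaluation embeds $A$, $B$ and $L=H^0(C,K_C)/\C\gamma$ as planes in this space, because an eigenform vanishing on $E$ vanishes at all zeros of $\gamma$. The residue theorem on $C$ gives $L^\perp=L$ and $B^\perp=A$. The plane $L$ is the tangent space to the space of lines, and $dx_E(l)=-\langle l,\cdot\rangle$. Therefore
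\begin{equation}\label{pull}
x_E^*\eta_\pm(l_1,l_2)=\langle l_1\wedge l_2,\eta_\pm\rangle .
\end{equation}
Choose the sign of the Hodge star $*$ so that it fixes $\bigwedge^2L$ pointwise. Since $B^\perp=A$, we have $\eta_+=\kappa\,{*\eta_-}$ with $\kappa\ne0$. The star is self-adjoint, so $x_E^*\eta_+=\kappa\,x_E^*\eta_-$ at $\gamma$.

Replacing $p_1$ by $\tau p_1$ acts on $A$ by $R=\operatorname{diag}(\rho,1,1,1)$ and on $B$ by $R^{-1}$. It leaves $L$ and the form unchanged. On bivectors, $*R^{-1}=(\det R)^{-1}R\,*$, so $\kappa$ is multiplied by $\rho$. Thus $\kappa^3$ is a regular function without zeros on the complement of the dual curve of $C$. That curve is irreducible, so $\kappa^3$ is constant.

\smallskip
(b) If \eqref{pull} vanishes for $\eta_+$, then $A\cap L\ne0$. So some $\alpha\in A\setminus\{0\}$ agrees on $E$ with a linear form $l$. The cube $\alpha^3\in H^0(C,K_C^3)$ is the restriction of a cubic form $Q_\alpha$. This form equals $l^3$ at four points of the line $\gamma$, hence on the whole line.

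The form $Q_\alpha$ is not a cube, since $\alpha$ is not $\tau$-invariant. So for every $\alpha$, the lines on which it becomes a cube form a set of dimension at most one. We show that this set is finite for general $[\alpha]\in\PP^1$, which proves (b).

For general $\alpha$, the cubic $Q_\alpha$ cuts $C$ with multiplicity three at four distinct points, none of which is a flex. If it were a union of concurrent lines, one of these points other than the vertex would force it to be a triple line. So it is not a cone. The lines on which such a cubic restricts to a cube are among its components, the flex tangents of its nonlinear components, and the tangents at its double points. These are finitely many.
\end{proof}

The image $S$ of $x_E$ is a local lift to $V$ of an irreducible algebraic surface $\bar S\subset P$. We next record what the simplicity of $P$ implies.

\begin{lemma}\label{lem:simple}
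\begin{enumerate}
\item[(a)] $S$ contains no open piece of an affine line, and its Gauss map is generically an immersion.
\item[(b)] No nonzero decomposable constant $2$-form vanishes on $S$. In particular, $S$ lies in no affine hyperplane.
\item[(c)] Let $S'\subset V'$ be a local lift of an algebraic surface in an abelian fourfold $V'/\Lambda'$. If a linear isomorphism $T$ maps an open piece of $S$ into a translate of $S'$, then $T(\Lambda\otimes\mathbb Q)=\Lambda'\otimes\mathbb Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The image of an affine line is Zariski dense in $P$. A subvariety with degenerate Gauss map is ruled by translates of an abelian subvariety \cite[\S4]{GH}, which is impossible here.

(b) Every curve in $P$ generates $P$, so no nonzero $\phi\in V^*$ vanishes on a curve. Suppose that $\phi\wedge\phi'=0$ on $S$, with $\phi,\phi'$ independent. By the Castelnuovo--de Franchis theorem, on a resolution of $\bar S$ both forms are pulled back from a curve. Then $\phi$ vanishes on a general fibre, a contradiction.

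(c) The Gauss maps $\mathcal G,\mathcal G'$ are rational and generically finite. The graph of the given local map is therefore open in a two-dimensional component $Z$ of the algebraic set $\{\mathcal G'(x')=T\mathcal G(x)\}$. The constant one-forms which vanish on the graph of $T$ vanish on $Z$, hence on the abelian subvariety generated by $Z-Z$. This subvariety maps onto $P$, so its Lie algebra is the graph of $T$. That graph is thus a rational subspace.
\end{proof}

Fix a real line $\gamma$ at which, for all lifts $E$, the form $x_E^*\eta_+$ is nonzero and the Gauss map is an immersion. This excludes only a null set of data. Let $\cB$ be a small ball of complex quartics centred at $t_0=C$. The cover and the maps $x_E$ extend holomorphically over $\cB$.

\begin{proposition}\label{prop:exist}
For a suitable choice of $p_1,\dots,p_4$ in \eqref{Ej}, and with $x_j=x_{E_j}$, the set
\[
\cM=\big\{(t,\ell_1,\ell_2,\ell_3):\ x_1(\ell_1)+x_2(\ell_2)+x_3(\ell_3)=0\big\}
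\]
is a manifold near $m_0=(t_0,\gamma,\gamma,\gamma)$. It is submersive over $\cB$, with fibres $M_t$ of dimension three. After rescaling $\eta_-$, condition \eqref{equi} holds on every fibre, and a dense open subset of $M_{t_0}$ is an equianharmonic triple.
\end{proposition}

\begin{proof}
\emph{Step 1: dimension.} The norm $\phi\mapsto\phi\cdot\tau^*\phi\cdot(\tau^2)^*\phi$ sends nonzero differentials on $D$ to nonzero plane cubics. It defines a holomorphic map $\cB\times\PP^6\to\PP^9$ which sends $(t_0,\gamma)$ to $\gamma^3$. Products of three linear forms make up an irreducible variety of dimension six. Its preimage therefore has dimension at least $\dim\cB+3$ at $(t_0,\gamma)$.

Let $(t,\phi)$ be a nearby point of this preimage. The norm of $\phi$ is $\ell_1\ell_2\ell_3$, with all three lines near $\gamma$, and the twelve zeros of $\phi$ project onto the three line sections. Hence
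\[
\operatorname{div}\phi=E_1(\ell_1)+E_2(\ell_2)+E_3(\ell_3)
\]
for one of the finitely many decompositions $\operatorname{div}\gamma=E_1+E_2+E_3$ into three lifts. By Abel's theorem, $\sum x_j(\ell_j)$ is a period. It is small, so it is zero. Since $[\phi]$ is determined by its divisor, for at least one decomposition $\cM$ has dimension at least $\dim\cB+3$ at $m_0$. We fix this decomposition, and a component $M$ of the germ $M_{t_0}$ with $\dim M\ge3$.

\smallskip
\emph{Step 2: general position.} Let $S_j$ be the image of $x_j$, and $U_j\subset V$ its tangent plane at $x_j(\ell_j)$. The Gauss maps are injective, and two of the $\ell_j$ determine the third. So the locus $U_j=U_k$ in $M$ has dimension at most two.

Away from these loci, the kernel of the sum map $U_1\oplus U_2\oplus U_3\to V$ has dimension at most three. It is therefore the tangent space of $M$, and $\Pi=U_1+U_2+U_3$ is a hyperplane. Each $x_i$ has rank two on $M$. Its kernel is spanned by a field $X_i$ with
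\[
X_ix_j=-X_ix_k=u_i,\qquad \C u_i=U_j\cap U_k .
\]
The three vectors $u_i$ are either independent or all parallel.

Suppose that they are parallel on an open set. We normalize $u_1=u_2=u_3=u$, so that $X_1+X_2+X_3=0$. The field $Z=[X_1,X_2]$ satisfies $Zx_1=-X_1u$ and $Zx_2=-X_2u$. If $Z\in\operatorname{span}(X_1,X_2)$ identically, then $X_2u$ is parallel to $u$. In that case $x_1$ moves on a line along $X_2$, contrary to Lemma~\ref{lem:simple}(a).

Otherwise $\Pi=\operatorname{span}(u,X_1u,X_2u)$ on an open set. Since $U_j$ is constant along $X_j$, all three vectors $X_j^2u$ lie in $\Pi$. So does $(X_1X_2+X_2X_1)u$, and so does
\[
[X_2,Z]x_1=(X_1X_2-2X_2X_1)u .
\]
Hence $\Pi$ is stable under $X_1$ and $X_2$, and is constant. This contradicts Lemma~\ref{lem:simple}(b). The $u_i$, and therefore the $X_i$, are generically independent.

\smallskip
\emph{Step 3: the decomposition.} Write $E_3=\sum p_a$. Then $E_j=\sum_a\tau^{\varepsilon_aj}p_a$ with signs $\varepsilon_a=\pm1$. By Lemma~\ref{lem:lag},
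\[
\kappa(E_j)=\rho^{\varepsilon j}\kappa(E_3),\qquad \varepsilon=\textstyle\sum_a\varepsilon_a .
\]
If $\varepsilon=0$, the three planes $U_j$ are Lagrangian for one symplectic form. They all contain the symplectic orthogonal of $\Pi$, contrary to Step~2. If $\varepsilon=\pm4$, then $U_1=\tau^{\pm1}U_3$ at $m_0$. The plane $U_3$ is the graph of an isomorphism $V_+\to V_-$, so $U_1\cap U_3=0$. This gives $\dim M\le2$, again a contradiction.

Thus $\varepsilon=\pm2$. Exchanging $E_1$ and $E_2$ if necessary, we get $\varepsilon=2$, which is \eqref{Ej} after renumbering. Rescaling $\eta_-$ so that $\kappa(E_3)=1$ gives \eqref{equi}. In particular $U_1\ne U_2$ at $m_0$, so three of the four equations of $\cM$ have independent differentials in the $\ell_j$. They define a manifold of dimension $\dim\cB+3$, submersive over $\cB$. By Step~1, it coincides with $\cM$ near $m_0$.

\smallskip
\emph{Step 4: skewness.} Suppose that $\operatorname{span}(X_j,X_k)$ is integrable on an open set. On an integral surface, $x_j$ and $x_k$ trace two curves, and $x_i=-x_j-x_k$ fills an open piece of $S_i$. Let $T_j,T_k\subset V$ be the spans of the tangent vectors of these curves. They have dimension at least two by Lemma~\ref{lem:simple}(a). They are orthogonal for the symplectic form $\rho^{-i}\eta_+-\rho^i\eta_-$, so both are planes. The decomposable form with kernel $T_j$ then vanishes on $S_i$, contrary to Lemma~\ref{lem:simple}(b).
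\end{proof}

It remains to exclude a fifth invariant. We do this by showing that the triples just constructed fill an open part of an irreducible family which contains the example \eqref{zk}.

For any equianharmonic triple, take the normalized frame defined, up to a common sign, by $\theta_j\wedge\theta_k=-\rho^{-i}x_i^*\eta_+$. In the notation of \eqref{bracket}, put
\[
n_i=2s_i+h_j+h_k,\qquad r_k=X_ih_k,\qquad J=(h,n,r).
\]

\begin{proposition}\label{prop:finite}
There are rational vector fields $\mathbf X_1,\mathbf X_2,\mathbf X_3$ on $\C^9$, regular where $\prod h_in_i\ne0$, with the following property. For every equianharmonic triple, $J$ maps a dense open set into $\cX$, and there $dJ(X_i)=\mathbf X_i\circ J$. The value of $J$ at such a point determines the germ up to reparametrization, translations and $SL(V_+)\times SL(V_-)$.
\end{proposition}

\begin{proof}
The vectors $u_i=X_ix_j$ and $w_i=X_iu_i$ satisfy \eqref{du}--\eqref{dw2}, and $\eta_\pm(u_j,u_k)=\rho^{\pm i}$. Their components in $V_+$ therefore satisfy
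\begin{equation}\label{plus}
u_i^++\rho u_j^++\rho^2u_k^+=0,\qquad
w_i^+=(\rho^2h_j-\rho s_i)u_j^++(\rho^2s_i-\rho h_k)u_k^+ .
\end{equation}
The first formula is the only linear relation among the $u_i^+$, and the second follows from it by \eqref{du}. The components in $V_-$ satisfy the conjugate formulas, in which $\rho$ and $\rho^2$ are exchanged. In particular $u_1,u_2,u_3$ are independent.

Put $y_i=h_is_i+h_jh_k$. Inserting \eqref{plus} in \eqref{rel}, we find that
\[
\big(X_ih_i+\rho^2y_j-\rho y_k\big)_{i=1,2,3}\quad\text{is proportional to}\quad(\rho^i)_{i=1,2,3}.
\]
Summing over $i$, here and in the conjugate statement, gives $\sum y_i=0$. The two statements then have exactly one common solution $(X_ih_i)_i$. We obtain
\begin{equation}\label{first}
X_ih_i=y_j-y_k,\qquad \sum h_in_i=2\sum y_i=0 .
\end{equation}

Write $\equiv$ for equality up to a universal quadratic polynomial in $(h,s)$. We insert \eqref{plus} in \eqref{dw}, and apply the linear form which sends $(u_i^+,u_j^+,u_k^+)$ to $(0,-\rho,1)$. Since $X_jh_j\equiv0$, this gives
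\[
X_ih_k-\rho X_jh_k+2\rho^2X_js_i\equiv0 .
\]
Combining this with the conjugate relation and with \eqref{bracket}, we get
\begin{equation}\label{second}
r_k\equiv-X_jh_k\equiv2X_js_i\equiv-2X_is_j,\qquad\text{and hence}\qquad X_jn_i\equiv X_in_j\equiv0 .
\end{equation}
Applying $X_i$ to $\sum h_ln_l=0$ determines $h_iX_in_i$. All first derivatives of $h$ and $n$ are now expressed through $J$.

Next we apply $X_iX_j$ to $\sum h_ln_l=0$. Each of $h_i,h_j,n_1,n_2,n_3$ has a derivative along $X_i$ or $X_j$ which is a polynomial in $(h,n)$. By \eqref{bracket}, its derivative $X_iX_j$ is thus expressed through $J$. The only remaining term is $n_kX_iX_jh_k$, which is therefore determined. Where $n_k\ne0$, this gives $X_jr_k$, and also $X_ir_k$ by \eqref{second}. Finally, $X_kr_k=X_i(X_kh_k)+[X_k,X_i]h_k$ is known. These formulas define the $\mathbf X_i$.

We check that no $n_i$ vanishes identically. Let $\xi_\pm$ be the linear form on $V_\pm$ equal to $1$ on the three $u_i^\pm$, and put $\xi=\xi_+-\xi_-$. Its kernel is $\Pi=\operatorname{span}(u_1,u_2,u_3)$, and \eqref{plus} gives
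\begin{equation}\label{xi}
\xi(w_i)=(\rho^2-\rho)\,n_i .
\end{equation}
If all the $n_i$ vanished, $\Pi$ would be constant, which the definition excludes. Suppose that one $n_i$ vanishes identically. Then $n_jn_k\ne0$ generically by \eqref{first}, and $w_i=\sum\lambda_lu_l$. By \eqref{dw} and \eqref{dw2}, both $X_jw_i$ and $X_kw_i$ lie in $\Pi$. Applying $\xi$ gives $\lambda_j=\lambda_k=0$. But then $X_jw_i\in\operatorname{span}(u_i,u_k)$, which contradicts the term $2h_jh_ku_j$ in \eqref{dw}.

For uniqueness, use the exponential coordinates of the frame at the given point. Along rays, $J$ and the coefficients of the coframe solve universal ordinary differential equations. So the initial value of $J$ determines the frame. The linear system \eqref{du}, \eqref{plus} then determines the $u_i^\pm$ from their initial values, which are unique up to $SL(V_\pm)$. Lastly, $dx_i=u_k\theta_k-u_j\theta_j$.
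\end{proof}

\noindent\textit{End of the proof of Theorem \ref{th:main}.}
By Proposition~\ref{prop:finite}, the three functions $d\sigma(X_j,X_k)$ are pullbacks under $J$ of fixed regular functions on $\cX$. Let $\cX_0$ be their common zero set. Near a generic point of $\cE$, the complexification of \eqref{zk} is an equianharmonic triple with $d\sigma\ne0$. Since $\cX$ is irreducible, $\cX_0$ has empty interior.

By Lemma~\ref{lem:generic}, there is a four-dimensional slice $\cB'\subset\cB$ through $t_0$, defined over $\R$, on which the period map is injective. We may also multiply both $\eta_\pm$ by the same $\lambda\in\C^*$. Near a generic point $m$ of $M_{t_0}$ and near $\lambda=1$, this gives a holomorphic map
\[
J:\ \cM|_{\cB'}\times\C^*\longrightarrow\cX
\]
between manifolds of dimension eight.

We claim that its fibre through $(m,1)$ is countable. Let $(m',\lambda)$ be a point of this fibre lying over $t$. Proposition~\ref{prop:finite} gives a linear isomorphism $T$ which carries the triple at $m$ to the triple at $m'$, up to translations. By Lemma~\ref{lem:simple}(c), $T$ has a rational matrix in bases of the lattices. This matrix determines the periods of $t$, hence $t$ and $T$. It then determines $\lambda$, through $\eta_+$, and $m'$, through the injective Gauss maps. The claim follows.

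The fibre is thus discrete, so $J$ is open near $(m,1)$ and its image is not contained in $\cX_0$. The coefficients of $d\sigma$ are meromorphic on $\cM$. Consequently, outside a proper analytic subset of $\cM$, the web is skew and $d\sigma\ne0$. We call such points good. For $t$ outside a proper analytic subset of $\cB$, the good points are the complement of a proper analytic subset of $M_t$.

We now return to real data. The equations of $\cM$ and the point $m_0$ are real. For real $t$, the real points of $M_t$ therefore form a three-dimensional manifold, in which good points are dense for almost every $t$. By Abel's theorem this manifold contains $(\gamma',\gamma',\gamma')$ for all real $\gamma'$ near $\gamma$, and replacing $\gamma$ by $\gamma'$ only translates the $x_j$. Hence, for almost every datum near the one we fixed, good real points accumulate at the base point. The fixed datum was arbitrary in a set of full measure, so this holds for almost every datum.

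Choose the basis so that, at the base point, $(\phi_1,\phi_2)$ is injective on each $U_j$ and $(\phi_1,\phi_2,\phi_3)$ is injective on $\Pi$. The first condition shows that \eqref{param} defines analytic functions. The second shows that the three resonance equations define a manifold of dimension three near the base point. This manifold contains the real points of $M_t$, and so coincides with them. In other words, $(\chi_j)$ is an invariant.

Let $M'$ be a small connected real neighbourhood of a good point, and put $O_j=v_j(M')$. The four invariants are independent modulo constants by Lemma~\ref{lem:simple}(b). By Lemma~\ref{lem:lin}, every invariant in $L^1_{loc}$ has the form \eqref{form} on $M'$, hence on the sets $O_j$.

Finally, let $t$ vary in the real points of $\cB'$, near a value with a good real point. An equivalence between two of the resulting systems identifies their spaces of invariants. It therefore gives a linear map as in Lemma~\ref{lem:simple}(c). As above, if $P$ is simple, only countably many $t$ can occur. \hfill$\qed$

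\section{Proof of Theorem \ref{th:class}}\label{sec4}

Uniqueness is part of Proposition~\ref{prop:finite}. We have also shown that the rank is four outside $\cX_0$, and that the triples \eqref{param} realize a nonempty open subset $\mathcal U$ of $\cX$. It remains to realize every point of $\cX$.

Because they hold for actual triples, the following statements are true on $\mathcal U$:
\begin{itemize}
\item the fields $\mathbf X_i$ are tangent to $\cX$;
\item they satisfy both relations \eqref{bracket}, with $s_i=(n_i-h_j-h_k)/2$;
\item the rank two linear system \eqref{du}, \eqref{plus} and its conjugate are completely integrable.
\end{itemize}
These are identities between regular functions on the irreducible variety $\cX$, so they hold everywhere on it.

The first two statements are the hypotheses of Cartan's realization theorem \cite[Appendix]{Br}. For any point of $\cX$, that theorem gives a germ of threefold with a frame $(X_i)$ and a map $J$ through this point, satisfying \eqref{bracket} and $dJ(X_i)=\mathbf X_i\circ J$. The third statement allows us to solve for $u_i^\pm$ with values in $V_\pm$. By \eqref{du}, the two systems have zero trace, so we can arrange that $\eta_\pm(u_j,u_k)=\rho^{\pm i}$ everywhere.

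The forms $u_k\theta_k-u_j\theta_j$ are closed by \eqref{bracket} and \eqref{du}. Their primitives $x_i$ have rank two and constant sum, and they satisfy \eqref{equi}. The web is skew because $h_i\ne0$. By \eqref{xi}, the $u_i$ and $w_i$ span $V$, so no nonzero linear form is constant on all three images. This is the required equianharmonic triple. \hfill$\qed$

\end{document}
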